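\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Zeta functions of $\Z$ coverings from the Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clair found a closed formula for the $L^2$ zeta function of an infinite
cyclic covering of a finite graph, and deduced that this function is
algebraic and continues to a compact Riemann surface. We give a short proof
that starts from the Euler product and uses no operator algebras, integrals
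or branches of the logarithm. The point is that the product over the prime
cycles of positive winding number is a polynomial in the winding variable,
with no zeros in the closed unit disc.
\end{abstract}

\maketitle

\section{Introduction}
The Ihara zeta function of a finite graph is a product over its
\emph{primes}. A prime is an oriented closed path, taken up to cyclic
rotation, which has no backtracking when read cyclically and is not a proper
power. Primes are the shortest representatives of the primitive free homotopy
classes. We write $\ell(p)$ for the length of $p$.

Clair and Mokhtari-Sharghi~\cite{cms} carried the definition over to infinite
graphs. If a group $\pi$ acts freely on a graph $Y$ and $X=Y/\pi$ is a finite
graph, their \emph{$L^2$ zeta function} $Z=Z^{(2)}_Y$ is given by
\begin{equation}\label{eq:def}
  Z(u)^{-1}=\prod_{\gamma}\bigl(1-u^{\ell(\gamma)}\bigr)^{1/\abs{\pi_\gamma}},
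\end{equation}
where $\gamma$ runs over the primes of $Y$ modulo $\pi$, and $\pi_\gamma$ is
the stabilizer of $\gamma$.

For $\pi=\Z$, Clair~\cite[Theorems 2.2 and 2.3]{clair} computed $Z$ in closed
form and extended it to a meromorphic function on a compact Riemann surface.
We reprove these results as Theorems~\ref{thm:formula} and~\ref{thm:extend}.

The proof in~\cite{clair} starts from a theorem of~\cite{cms}, which expresses
$Z$ as a von Neumann determinant. A Fourier transform turns this into the
exponential of the integral of $\log\det\Delta_u(t)$ over $\abs t=1$, where
$\det\Delta_u(t)$ is a Laurent polynomial. One then has to keep the roots off
the circle, split the logarithm into one term per root while controlling the
branches, and integrate each term. Jensen's formula, or the mean value
property, shortens the last step but leaves the others in place.

Here none of these steps is needed. Sort the primes of $X$ according to
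whether their winding number is zero, positive or negative. This writes
$\det\Delta_u(t)$, up to a power of $1-u^2$, as a product of three factors.
The first is $Z^{-1}$, by its definition. The second is a polynomial in $t$,
by a comparison of degrees, and it has no zeros in $\abs t\le1$, because it is
a convergent product. The third is the second with $t^{-1}$ in place of $t$.
Clair's formula follows by comparing leading coefficients.

The factorization itself is the classical one of Wiener and Hopf. Its use in
enumeration is due to Gessel~\cite{gessel}, and the idea of sorting cyclic
words by the sign of a weight goes back to Spitzer~\cite{spitzer} and
Sch\"utzenberger~\cite{schutz}. The closest earlier statement known to us is
the factorization lemma of Bousquet-M\'elou and
Schaeffer~\cite[Lemma 3]{bms}, who build the factors from Puiseux expansions
of the roots and identify them by taking logarithms. Our simplification is
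that the Euler product supplies the factors, identifies one of them with the
zeta function, and locates the zeros of the others, all at once.

For algebraicity we compute power sums, a device used for lattice paths by
Banderier and Flajolet~\cite{bf}. In our case the sums have a one-line product
formula. The lattice path analogue of the resulting degree bound is
in~\cite{bm}. Kassel and Reutenauer~\cite{kr}, following Kontsevich, prove
algebraicity of zeta functions over all free groups, but they rely on a deep
arithmetic criterion and do not obtain a general formula.

Apart from the textbook construction of the Riemann surface of an algebraic
function, everything we use is proved below. Section~\ref{sec:examples}
illustrates the argument on three graphs from~\cite{clair}.

\subsection{The finite determinant formula}\label{sec:bass}
We recall the Ihara--Hashimoto--Bass formula for a finite graph $X$ with a
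character, and its standard proof (see~\cite{bass,st}). Let $X$ have $v$
vertices and $E$ edges, and put $\chi=v-E$. Loops and multiple edges are
allowed. Each oriented edge $e$ has an origin $o(e)$ and a reverse $\bar e$.
Let $h$ be an integer function on oriented edges with $h(\bar e)=-h(e)$,
extended additively to paths. Define $v\times v$ matrices
\[
  \delta(t)_{ab}=\sum_{e\colon a\to b}t^{h(e)},\qquad
  Q=\operatorname{diag}(\deg a-1),\qquad
  \Delta_u(t)=I-u\,\delta(t)+u^2Q.
\]
The formula says that, as power series in $u$,
\begin{equation}\label{eq:bass}
  \prod_{p\text{ prime of }X}\bigl(1-t^{h(p)}u^{\ell(p)}\bigr)
  =(1-u^2)^{-\chi}\det\Delta_u(t).
\end{equation}

To see this, let $M$ and $J$ be the $2E\times v$ and $2E\times2E$ matrices
whose nonzero entries are $M_{e,o(e)}=1$ and $J_{e,\bar e}=t^{h(e)}$. The
$(e,f)$ entry of $B=J(MM^\top-I)$ is $t^{h(e)}$ if $f$ follows $e$ without
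backtracking, and $0$ otherwise. Hence
$\Tr B^m=\sum_{\ell(p)\mid m}\ell(p)\,t^{h(p)m/\ell(p)}$, and the left side
of~\eqref{eq:bass} equals $\exp(-\sum_m u^m\Tr B^m/m)=\det(I-uB)$. Since
$J^2=I$,
\[
  \det(I-uB)=\det(I+uJ)\,
  \det\Bigl(I-\frac{u}{1-u^2}\,M^\top(J-uI)M\Bigr).
\]
Substituting $\det(I+uJ)=(1-u^2)^E$, $M^\top JM=\delta(t)$ and $M^\top M=Q+I$
gives~\eqref{eq:bass}.

\section{Coverings with group $\Z$}
From now on $\pi=\Z$. Choose a lift $\tilde a$ in $Y$ of each vertex $a$ of
$X$. For an edge $e\colon a\to b$, the lift of $e$ that starts at $\tilde a$
ends at the translate of $\tilde b$ by some integer $h(e)$. With this $h$, the
matrix $\delta(t)$ represents the adjacency operator of $Y$. For a closed path
$p$ in $X$ we call $h(p)$ the \emph{winding number}. It vanishes exactly when
the lifts of $p$ are closed.

Transposing $\Delta_u(t)$ replaces $t$ by $t^{-1}$, so
\[
  \det\Delta_u(t)=P_u(x),\qquad x=\frac{t+t^{-1}}{2},
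\]
for a polynomial $P_u(x)$ in $u$ and $x$, with $P_0=1$. Let $n$ be its degree
in $x$, and let $(-1)^n\alpha(u)$ be the coefficient of $x^n$.

Fix $q\ge1$ so that all vertex degrees are at most $q+1$. There are at most
$2Eq^{m-1}$ primes of length $m$ in $X$, so
\begin{equation}\label{eq:conv}
  \sum_p\abs u^{\ell(p)}<\infty\qquad\text{for }\abs u<1/q.
\end{equation}

\subsection{Sorting the primes}
A prime of $Y$ projects to a power $p^k$ of a prime of $X$, with $kh(p)=0$.
Then $p$ already lifts to a closed path, so $k=1$. Conversely, a prime of $X$
with $h(p)=0$ lifts to a prime of $Y$, uniquely up to translation. All
stabilizers in~\eqref{eq:def} are trivial, since a nonzero translation
preserves no finite nonempty set of vertices. Thus~\eqref{eq:def} reads
\begin{equation}\label{eq:zero}
  Z(u)^{-1}=\prod_{h(p)=0}\bigl(1-u^{\ell(p)}\bigr).
\end{equation}
By~\eqref{eq:conv}, $Z$ is holomorphic and nonzero for $\abs u<1/q$. Put
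\[
  D(u)=(1-u^2)^{\chi}Z(u)^{-1},\qquad
  H_u(t)=\prod_{h(p)>0}\bigl(1-t^{h(p)}u^{\ell(p)}\bigr).
\]

\begin{Prop}\label{prop:sort}
For $\abs u<1/q$, $H_u(t)$ is a polynomial in $t$ with constant term $1$ and
no zeros in $\abs t\le1$, and
\begin{equation}\label{eq:sort}
  P_u(x)=D(u)\,H_u(t)\,H_u(t^{-1}).
\end{equation}
\end{Prop}

\begin{proof}
Work first in $\Z[t,t^{-1}][[u]]$. Reversing a prime preserves $\ell$ and
negates $h$. So splitting the product~\eqref{eq:bass} by the sign of $h(p)$
and using~\eqref{eq:zero} gives~\eqref{eq:sort}. Rewrite it as
\[
  H_u(t)=P_u(x)\cdot\bigl(D(u)H_u(t^{-1})\bigr)^{-1}.
\]
The first factor on the right contains no power of $t$ above $t^n$, and the
second lies in $\Z[t^{-1}][[u]]$. Hence only $1,t,\dots,t^n$ occur in
$H_u(t)$.

For $\abs u<1/q$ and $\abs t\le1$, the product $H_u(t)$ converges absolutely
by~\eqref{eq:conv}, and none of its factors vanishes. So it is nonzero, and it
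may be multiplied out and rearranged. The formal identities therefore hold at
each such $u$.
\end{proof}

\subsection{The explicit formula}
Square roots are principal: $\sqrt z$ has argument in $(-\pi/2,\pi/2]$.

\begin{Thm}[Clair]\label{thm:formula}
Let $Y\to X$ be a regular covering of a finite graph, with group $\Z$. Suppose
$\abs u<1/q$ and $\alpha(u)\neq0$, and write
$P_u(x)=\alpha(u)\prod_{j=1}^n(r_j-x)$. Then
\[
  Z(u)^{-1}=(1-u^2)^{-\chi}\,\frac{\alpha(u)}{2^n}
  \prod_{j=1}^n\Bigl(r_j+\sqrt{r_j+1}\sqrt{r_j-1}\Bigr).
\]
As $\alpha$ is a nonzero polynomial, this holds in particular on a punctured
disc $0<\abs u<R$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:sort}, $H_u(t)=\prod_j(1-t/w_j)$ with all
$\abs{w_j}>1$, and~\eqref{eq:sort} becomes
\[
  P_u(x)=D(u)\prod_j\frac{2}{w_j}\Bigl(\frac{w_j+w_j^{-1}}{2}-x\Bigr).
\]
Compare degrees, roots and leading coefficients. There are $n$ factors and,
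after reordering,
\begin{equation}\label{eq:w}
  r_j=\frac{w_j+w_j^{-1}}2,\qquad D(u)=\frac{\alpha(u)}{2^n}\,w_1\cdots w_n.
\end{equation}

To express $w_j$ by radicals, put $a=\sqrt{r_j+1}$ and $b=\sqrt{r_j-1}$. The
numbers $r_j\pm ab=(a\pm b)^2/2$ are the roots of $w^2-2r_jw+1$, so they are
$w_j$ and $w_j^{-1}$ in some order. Since $r_j+1$ and $r_j-1$ have the same
imaginary part, $a$ and $b$ lie in the same closed quadrant. Hence
$\abs{a+b}\ge\abs{a-b}$, and $w_j=r_j+ab$.
\end{proof}

\subsection{The meromorphic extension}
We find an equation for $D$ by replacing some of the $w_j$ in~\eqref{eq:w}
with their reciprocals. For $u$ as in Theorem~\ref{thm:formula} and
$\eps\in\{\pm1\}^n$, put
\[
  D_\eps=\frac{\alpha(u)}{2^n}\,w_1^{\eps_1}\cdots w_n^{\eps_n},\qquad
  \Omega_u(T)=\prod_\eps(T-D_\eps).
\]
Then $\Omega_u(D(u))=0$. For $N\ge1$ let $x_k=\cos\frac{(2k-1)\pi}{2N}$.
Pairing the conjugate roots of $w^{2N}+1$ gives
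$w^N+w^{-N}=\prod_{k=1}^N(w+w^{-1}-2x_k)$, and so
\begin{equation}\label{eq:power}
  \sum_\eps D_\eps^N
  =\alpha(u)^N\prod_{j=1}^n\frac{w_j^N+w_j^{-N}}{2^N}
  =\alpha(u)^N\prod_{j=1}^n\prod_{k=1}^N(r_j-x_k)
  =\prod_{k=1}^NP_u(x_k).
\end{equation}
These power sums are polynomials in $u$. By Newton's identities, so are the
coefficients of $\Omega_u$. Therefore $D$, and with it $Z=(1-u^2)^\chi/D$, is
algebraic over $\C(u)$ of degree at most $2^n$.

The passage to a Riemann surface uses, as in~\cite{clair}, the following
general fact \cite[Theorem 8.9 and its proof]{forster}. If $\Phi\in\C(u)[T]$ is
monic and irreducible of degree $d$, then there are a compact connected
Riemann surface $S$, a $d$-sheeted branched covering $\Pi\colon S\to\C P^1$
and a meromorphic function $F$ on $S$ with $(\Pi^*\Phi)(F)=0$. Any two such
triples are related by exactly one biholomorphism that respects $\Pi$ and $F$.
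Over the complement of a finite set, $S$ is the space of holomorphic germs
that satisfy $\Phi$, and $F$ is evaluation of the germ.

\begin{Thm}[Clair]\label{thm:extend}
Let $Y\to X$ be a regular covering of a finite graph, with group $\Z$. Then
$Z$ is algebraic over $\C(u)$, of degree $d\le2^n$. There are a compact
connected Riemann surface $S$, a $d$-sheeted branched covering
$\Pi\colon S\to\C P^1$ and a meromorphic function $\tilde Z$ on $S$ such that,
on a neighborhood $U$ of some point over $0$, the map $\Pi$ is biholomorphic
and $\tilde Z=Z\circ\Pi$.

For any other such triple $(S',\Pi',\tilde Z')$ there is exactly one
biholomorphism $\tau\colon S\to S'$ with $\Pi=\Pi'\circ\tau$ and
$\tilde Z=\tilde Z'\circ\tau$.
\end{Thm}

\begin{proof}
The first assertion was shown above. Let $(S,\Pi,\tilde Z)$ be the triple
attached to the minimal polynomial $\Phi$ of $Z$. The preimage of a small disc
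$V$ about $0$ is a disjoint union of discs, on each of which $\Pi$ has the
form $z\mapsto z^k$. The germs of $Z$ give a continuous section of $\Pi$ over
$V\setminus\{0\}$, with values in one of these discs $U$. This forces $k=1$ on
$U$, and then $\tilde Z=Z\circ\Pi$ on $U$.

For another triple, $({\Pi'}^*\Phi)(\tilde Z')$ vanishes on an open set and
hence on all of $S'$. The uniqueness statement quoted above now applies.
\end{proof}

\begin{Remark}
The requirement that $\Pi$ have $d$ sheets is implicit in~\cite{clair}, where
uniqueness comes from the same theorem of~\cite{forster}. It cannot be
dropped. When $Z=1$, both $\Pi(z)=z$ and $\Pi(z)=z+z^2$ on $S=\C P^1$ have all
the other properties.
\end{Remark}

\section{Examples}\label{sec:examples}

\begin{Example}[The line]
Let $X$ be a single loop and $Y$ the line. There are two primes, with winding
numbers $\pm1$. So $Z=D=1$ and $H_u(t)=1-ut$, and~\eqref{eq:sort} is the
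identity
\[
  1-2ux+u^2=(1-ut)(1-ut^{-1}).
\]
\end{Example}

\begin{Example}[The line with a loop at each vertex]
Let $X$ have one vertex and two loops $a,b$, with $h(a)=1$ and $h(b)=0$. Then
$\chi=-1$ and $P_u(x)=1-2u+3u^2-2ux$. Near $u=0$, \eqref{eq:w} gives
\[
  D(u)=\tfrac12\Bigl(1-2u+3u^2+\sqrt{(1-u)(1-3u)(1+3u^2)}\Bigr)
\]
and
\[
  H_u(t)=1-\frac{ut}{D(u)}=1-(u+2u^2+2u^3+2u^4+6u^5+\cdots)\,t.
\]
By the definition of $H_u$, the series in parentheses counts the primes of
winding number $1$. Those of length at most $5$ are indeed $ab^k$ for
$\abs k\le4$ and the four words $a^2b^{\pm1}a^{-1}b^{\pm1}$.
\end{Example}

\begin{Example}[A graph with $n=2$]
The $4$-regular graph of~\cite[Example 4.3]{clair} has
$P_u(x)=(1+3u^2-2ux)^2-2u^2(1+x)$, so $D_\eps D_{-\eps}=u^4$.
By~\eqref{eq:power} the first two power sums are $s=P_u(0)=1+4u^2+9u^4$ and
$P_u(1/\sqrt2)P_u(-1/\sqrt2)$. These give
\[
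  \Omega_u(T)=T^4-sT^3+u^2(2+4u+15u^2+12u^3+18u^4)\,T^2-u^4sT+u^8,
\]
and $u^{-8}\Omega_u(u^2T)$ is the quartic found in~\cite{clair}.
\end{Example}

\begin{thebibliography}{99}

\bibitem{bf} C.~Banderier and P.~Flajolet,
\emph{Basic analytic combinatorics of directed lattice paths},
Theoret. Comput. Sci. \textbf{281} (2002), 37--80.

\bibitem{bass} H.~Bass,
\emph{The Ihara--Selberg zeta function of a tree lattice},
Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem{bm} M.~Bousquet-M\'elou,
\emph{Discrete excursions}, arXiv:math/0701171.

\bibitem{bms} M.~Bousquet-M\'elou and G.~Schaeffer,
\emph{Walks on the slit plane},
Probab. Theory Related Fields \textbf{124} (2002), 305--344.
Numbering as in arXiv:math/0012230.

\bibitem{clair} B.~Clair,
\emph{Zeta functions of graphs with $\Z$ actions},
J. Combin. Theory Ser. B \textbf{99} (2009), 48--61.
Numbering as in arXiv:math/0607689.

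\bibitem{cms} B.~Clair and S.~Mokhtari-Sharghi,
\emph{Zeta functions of discrete groups acting on trees},
J. Algebra \textbf{237} (2001), 591--620.

\bibitem{forster} O.~Forster,
\emph{Lectures on Riemann Surfaces},
Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{gessel} I.~M.~Gessel,
\emph{A factorization for formal Laurent series and lattice path enumeration},
J. Combin. Theory Ser. A \textbf{28} (1980), 321--337.

\bibitem{kr} C.~Kassel and C.~Reutenauer,
\emph{Algebraicity of the zeta function associated to a matrix over a free
group algebra}, Algebra Number Theory \textbf{8} (2014), 497--511;
arXiv:1303.3481.

\bibitem{schutz} M.~P.~Sch\"utzenberger,
\emph{On a factorisation of free monoids},
Proc. Amer. Math. Soc. \textbf{16} (1965), 21--24.

\bibitem{spitzer} F.~Spitzer,
\emph{A combinatorial lemma and its application to probability theory},
Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

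\bibitem{st} H.~M.~Stark and A.~A.~Terras,
\emph{Zeta functions of finite graphs and coverings, Part II},
Adv. Math. \textbf{154} (2000), 132--195.

\end{thebibliography}

\end{document}
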